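\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Def}{DEFINITION}[section]
\newtheorem{Theo}[Def]{THEOREM}
\newtheorem{Prop}[Def]{PROPOSITION}
\newtheorem{Lem}[Def]{LEMMA}
\newtheorem{Cor}[Def]{COROLLARY}

\DeclareMathOperator{\hess}{hess}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}

\title[Monge-Amp\`ere equations and constant coefficients]{On the reduction of Monge-Amp\`ere equations to constant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many derivatives must be tested to decide whether a Monge-Amp\`ere equation is locally equivalent to one with constant coefficients. In three variables we find the exact order for every orbit of effective $3$-forms, under symplectic and under contact transformations. It is at most two in the first case and at most three in the second. The second order test fails in six or more variables, even for symplectic equations, and the optimal order in $n$ variables is doubly exponential in $n$.
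\end{abstract}

\maketitle

When can a Monge-Amp\`ere equation be turned, by a local change of variables, into an equation with constant coefficients? The question goes back to Lie. Lychagin \cite{L} encoded such an equation in $n$ variables by an effective $n$-form, which splits the question in two. One first lists the orbits of the symplectic group on effective forms. One then has to decide whether a field of forms lying in one orbit is locally constant. An obvious necessary condition is that, at every point, the form can be made constant up to an error of order $k+1$. We call this \emph{$k$-flatness}, and we ask for which $k$ it is sufficient.

For $n=2$ the answer is classical (see \cite{BGG}, \cite{KLR}). For $n=3$, criteria in terms of jets go back to Lychagin, Rubtsov and Chekalov \cite{LRC}. Banos \cite{B1} completed the list of orbits, which has eight nonzero types. His final theorem states that $2$-flatness is sufficient for symplectic operators of types 1 to 5. One point of its proof needs repair. The proof assumes that the stabilizer has zero first prolongation, but for types 4 and 5 this prolongation contains all harmonic cubics. For types 1 to 3, Banos later gave a criterion in terms of flat Calabi-Yau structures \cite{B2}. Fei \cite{F} studied integrability conditions for the degenerate types, and Ishikawa and Machida \cite{IM} studied the contact geometry of type 1.

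In any dimension, the obstructions to flatness of a $G$-structure lie in Spencer cohomology groups \cite{Gu}. De Le\'on, Izquierdo-L\'opez and Lainz \cite{LIL} recently constructed $3$-forms in dimension $2j+5$, with no symplectic structure involved, whose flatness requires a condition of order $j$.

We prove two main results. The first settles the case $n=3$ in the smooth category (theorems \ref{symp} and \ref{cont}). It covers all eight types, equations as well as operators, and arbitrary contact transformations of equations whose coefficients may depend on the unknown function. In each case we find the least sufficient order; see table \ref{table1}.

The second result concerns all dimensions (theorem \ref{high}). One might hope that the second order criterion holds for every $n$. It fails for every $n\geq 6$. In fact, the least order $r(n)$ at which all formal obstructions have been detected satisfies
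$$
2^{2^{cn}}\leq r(n)\leq 2^{2^{2n+2}}
$$
for large $n$, with an absolute constant $c>0$. The reason is that the syzygies of an arbitrary system of quadrics occur as obstructions for some Monge-Amp\`ere equation.

Two questions remain open. We do not know whether the symplectic second order criterion holds for $n=4$ and $n=5$. Also, for $n\geq4$ we pass from formal to smooth \emph{contact} equivalence only for semistable forms.

The first section fixes the definitions. The second treats symplectic equivalence for $n=3$; it is elementary and overlaps with \cite{LRC}, \cite{B1} and \cite{B2}. The third treats contact equivalence for $n=3$, and the last deals with higher dimensions.

\section{Formulation of the problem}

Everything below is smooth and local, and $n\geq2$. Let $V=T^*\R^n$, with coordinates $(x,p)$, and put
$$
\Omega_0=\sum dx^i\wedge dp_i,\qquad \vol=dx^1\wedge\dots\wedge dx^n,\qquad \vol_i=i_{\partial/\partial x^i}\vol .
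$$
An $n$-form $\omega$ on a symplectic space $(V,\Omega)$ is \emph{effective} if $\omega\wedge\Omega=0$. An effective form on $T^*\R^n$ defines the Monge-Amp\`ere operator $u\mapsto(du)^*\omega$. Let $J^1=V\times\R$, with contact form $\theta_0=du-\sum p_idx^i$. We identify its contact planes with $V$. A \emph{model} is a nonzero effective $n$-form $\omega_0$ with constant coefficients.

We consider three equivalence problems.
\begin{enumerate}
\item[(O)] \emph{Symplectic operators.} Here $\omega$ is an effective $n$-form on a symplectic manifold $(X^{2n},\Omega)$. A chart at $y\in X$ is a germ of symplectomorphism $F:(V,0)\to(X,y)$, together with the factor $\lambda=1$.
\item[(E)] \emph{Symplectic equations.} The same, but $\lambda$ is any nonvanishing function.
\item[(C)] \emph{General equations.} Here $(Y^{2n+1},C=\ker\theta)$ is a contact manifold and $\omega$ is a section of $\Lambda^nC^*$, effective for $d\theta|_C$. A chart is a germ of contact diffeomorphism $F:(J^1,0)\to(Y,y)$, together with a nonvanishing function $\lambda$.
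\end{enumerate}
We write $O(k)$ for a quantity vanishing to order $k$ at the origin.

\begin{Def}
The form $\omega$ is $k$-flat at $y$, with model $\omega_0$, if $\lambda F^*\omega=\omega_0+O(k+1)$ in some chart at $y$. It is $k$-flat if this holds at every point with the same model, and formally flat if it is $k$-flat for all $k$. It is flat if every point has a chart with $\lambda F^*\omega=\omega_0$.
\end{Def}

A flat form is formally flat. A form which is $k$-flat for (O) is $k$-flat for (E), and its lift to $X\times\R$ is $k$-flat for (C). The hypotheses of the final theorem of \cite{B1} amount to $2$-flatness for (O), with a model of type 1 to 5.

We shall use two remarks without further comment. First, orbits of Lie group actions are initial submanifolds. Hence a $0$-flat form has smooth frames in which it is equal, or proportional, to $\omega_0$. Second, suppose that an object is obtained from the $m$-jet of $\omega$ by natural operations, including linear algebra of constant rank. In a $k$-flat chart it differs from the corresponding object of the model by $O(k+1-m)$. So a $k$-flat form satisfies every natural differential condition of order at most $k$ which the model satisfies.

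By \cite[Table 1]{B1}, every model with $n=3$ is symplectically equivalent to one of table \ref{table1}, where $\nu\neq0$ and $\square u=u_{11}-u_{22}+u_{33}$. The last two columns are established in sections 2 and 3.

\begin{table}[!ht]
\begin{tabular}{|c|c|c|c|}
\hline
Type & Equation & Order for (O), (E) & Order for (C)\\
\hline
1 & $\hess u=\nu$ & 2 & 2\\
2 & $\square u+\nu^2\hess u=0$ & 2 & 2\\
3 & $\Delta u-\nu^2\hess u=0$ & 2 & 2\\
\hline
4 & $\square u=0$ & 2 & 3\\
5 & $\Delta u=0$ & 2 & 3\\
\hline
6 & $u_{11}-u_{22}=0$ & 1 & 2\\
7 & $u_{11}+u_{22}=0$ & 1 & 2\\
\hline
8 & $u_{11}=0$ & 1 & 1\\
\hline
\end{tabular}
\medskip
\caption{The least $k$ for which $k$-flat implies flat, when $n=3$}\label{table1}
\end{table}

\section{Local symplectic classification in the dimension $3$}

\subsection{The models.}

A \emph{divisor} of $\omega_0$ is a nonzero covector $\ell$ with $\ell\wedge\omega_0=0$. We call $\omega_0$ \emph{semistable} if some nonconstant homogeneous $Sp(V)$-invariant polynomial is nonzero at $\omega_0$. For any $n$, a semistable model has no divisor. Indeed, if $dx^1$ is a divisor, effectiveness forces $\omega_0$ to be free of $dp_1$. Then $(x^1,p_1)\mapsto(cx^1,p_1/c)$ multiplies $\omega_0$ by $c$.

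Let $n=3$, and let $q_\omega$ be the quadratic form which Lychagin and Rubtsov attach to $\omega$. It is quadratic in $\omega$ and $Sp(V)$-equivariant, and its values on the models are listed in \cite[Table 1]{B1}. For types 1 to 3 it is nondegenerate, so $\det q_\omega$ shows that these models are semistable.

For types 4 and 5 the model is
$$
\alpha=\sum\varepsilon_i\,dp_i\wedge\vol_i,\qquad \varepsilon_i=\pm1 .
$$
From now on $\Delta$ denotes the corresponding operator $\sum\varepsilon_i\partial_i^2$. The form $\alpha$ has no divisor, and $q_\alpha$ is a nonzero multiple of $\sum\varepsilon_i(dx^i)^2$. The map $(x,p)\mapsto(cx,p/c)$ multiplies $\alpha$ by $c$.

\begin{Lem}\label{alg}
Let $\omega$ be in the orbit of $\alpha$. If $q_\omega=q_\alpha$, then $\omega=\pm\alpha+b\,\vol$ for some $b\in\R$. If $q_\omega$ is proportional to $q_\alpha$, then $\omega$ is proportional to some $\alpha+b\,\vol$.
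\end{Lem}

\begin{proof}
A symplectic map taking $\alpha$ to $\omega$ preserves the lagrangian subspace $\ker q_\alpha$. It is therefore the composition of the cotangent lift of some $A\in GL(3)$ and a shear $p\mapsto p+Sx$. The matrix $A$ is orthogonal, respectively conformal. So its lift multiplies $\alpha$ by $\pm1$, respectively by a scalar. The shear adds a multiple of $\vol$.
\end{proof}

For types 6 and 7, put $t=x^3$. Then
\begin{equation}\label{split}
\omega_0=c\,dt\wedge(\Omega_1-\Omega_2),\quad \Omega_j=da_j\wedge db_j,\quad \Omega_1+\Omega_2=dx^1\wedge dp_1+dx^2\wedge dp_2 .
\end{equation}
Here $c$ is a constant, and $a_j,b_j$ are linear in $x^1,x^2,p_1,p_2$. They are real for type 6. For type 7, $(a_2,b_2)$ is the complex conjugate of $(a_1,b_1)$. The spaces $K=\langle dt\rangle$ and $K_j=\langle dt,da_j,db_j\rangle$ are intrinsic. The first is spanned by the divisors of $\omega_0$. The other two are spanned by the divisors of the two decomposable members of the pencil generated by $\omega_0$ and $dt\wedge\Omega_0$.

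\begin{Lem}\label{darboux}
Let $K_1,K_2$ be integrable Pfaffian systems of rank $3$, either both real or complex conjugate, with $K_1\cap K_2=\langle dt\rangle$ for a real function $t$. Let $\Omega_j$ be sections of $\Lambda^2K_j$, real or conjugate accordingly, which are nonzero and closed modulo $dt$. Then there are functions $a_j,b_j$, real or conjugate accordingly, with $\Omega_j\equiv da_j\wedge db_j$ modulo $dt$.
\end{Lem}

\begin{proof}
By the Frobenius theorem, $K_1=\langle dt,da,db\rangle$. In the complex case we use Nirenberg's version \cite{N}, which applies because $K_1$ and $K_1\cap\overline{K_1}$ are integrable and of constant rank. Then $\Omega_1\equiv A\,da\wedge db$ with $dA\in K_1$. So $A$ is a function of $t,a,b$, holomorphic in $a,b$ in the complex case. Replace $b$ by a primitive of $A$ with respect to $b$. Treat $\Omega_2$ in the same way, or by conjugation.
\end{proof}

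For type 8 we take the equivalent model $\omega_0=\vol$, whose kernel is lagrangian.

\subsection{Reduction to constant coefficients.}

\begin{Theo}\label{symp}
Let $n=3$, and consider problem (O) or (E). A form of type 1 to 5 is flat if and only if it is $2$-flat. A form of type 6 to 8 is flat if and only if it is $1$-flat. These orders cannot be lowered for any type.
\end{Theo}

\begin{proof}
Consider first (E), for types 1 to 5. The model has no divisor, so $1$-flatness gives $d\omega=\varphi\wedge\omega$ for a unique $1$-form $\varphi$. In a $2$-flat chart $\varphi=-d\log|\lambda|+O(2)$, so $d\varphi=0$. We may therefore rescale $\omega$ to be closed, and then $d\lambda=O(2)$ in every $2$-flat chart. Thus, in both problems, $d\omega=0$ and every point has a chart in which $F^*\omega$ is a constant multiple of $\omega_0$ up to $O(3)$.

\emph{Types 1 to 3} (compare \cite{B2}). The metric $q_\omega$ is constant up to $O(3)$ in each of these charts. So it is flat, and $\Omega$ and $\omega$ are parallel. Both have constant coefficients in affine coordinates.

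\emph{Types 4 and 5.} By $1$-flatness, the lagrangian distribution $L=\ker q_\omega$ is integrable, and $\Lie_vq_\omega=0$ for all sections $v$ of $L$. Hence $q_\omega$ descends to a metric on the leaf space. Its restriction to the transversal $F(\{p=0\})$ is constant up to $O(3)$, so this metric is flat. Choose flat coordinates $x^i$ in which $q_\omega=q_\alpha$, and complete them to Darboux coordinates. By lemma \ref{alg}, after changing the sign of all the coordinates if necessary, $\omega=\alpha+b\,\vol$. Since $d\omega=0$, we have $b=b(x)$. The constant coefficient equation $\Delta\phi=-b$ has a smooth local solution, and the shear $p\mapsto p+d\phi$ removes $b$.

\emph{Types 6 and 7.} By $1$-flatness, $K$, $K_1$ and $K_2$ are integrable. Write $K=\langle dt\rangle$ and $\Omega\equiv\Omega_1+\Omega_2$ modulo $dt$, with $\Omega_j\in\Lambda^2K_j$. Modulo $dt$, each $d\Omega_j$ is divisible by $\Omega_j$, and their sum is zero. So both vanish modulo $dt$. We have $\omega=fc\,dt\wedge(\Omega_1-\Omega_2)$ for a nonvanishing function $f$. In problem (O), $d\omega=0$ gives $f=f(t)$, and we reparametrize $t$ so that $f=1$. Now apply lemma \ref{darboux}. The form $\Omega-\sum da_j\wedge db_j$ is closed and divisible by $dt$, so it equals $dt\wedge dp_3$ for some function $p_3$. This gives the coordinates of \eqref{split}.

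\emph{Type 8.} The kernel of $\omega$ is an integrable lagrangian distribution. So $\omega=f\,dx^1\wedge dx^2\wedge dx^3$, where the $x^i$ are first integrals. In problem (O) we have $f=f(x)$, and we choose the $x^i$ so that $f=1$. Complete them to Darboux coordinates.

\emph{Optimality.} For types 6 to 8, take a $0$-flat form whose divisors span a non-integrable Pfaffian system.

For types 4 and 5, take the form $\sum d(\sqrt{|g|}\,g^{ij}p_j)\wedge\vol_i$, which defines the Laplace-Beltrami operator $\Delta_g$ of a metric $g$. At a point $(x_0,p_0)$, use normal coordinates and shear by $d\phi$, where $d\phi(x_0)=p_0$ and $\Delta_g\phi=O(2)$. The form becomes $\alpha+O(2)$, so it is $1$-flat. It is not flat unless $g$ is conformally flat, because $q_\omega$ determines the conformal class of $g$.

For types 1 to 3, take a pair $(\Omega,\omega)$ which is parallel for a non-flat metric $q_\omega$. For types 2 and 3, use the product of the Eguchi-Hanson metric with $(\mathbb{C},\mp|dz|^2)$, its K\"ahler form, and the real part of a parallel holomorphic volume form. For type 1, use the para-K\"ahler structure with potential $\sum x^iy^i+(x^1y^2)^2$ and $\omega=dx^1\wedge dx^2\wedge dx^3+\nu\,dy^1\wedge dy^2\wedge dy^3$. In normal coordinates, $\Omega$ and $\omega$ are constant up to $O(2)$. Moser's argument makes $\Omega$ constant by a change of coordinates of the form $\mathrm{id}+O(3)$. So these forms are $1$-flat. They are not flat, even for (E), because $\det q_\omega$ forces $\lambda$ to be constant.
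\end{proof}

\section{Local contact classification in the dimension $3$}

\subsection{Semistable forms.}

In this subsection $n$ is arbitrary. The $(n+1)$-form $\Pi=\theta\wedge\omega$ is well defined on $Y$. The next lemma is a version of the characterization of Poincar\'e-Cartan forms in \cite[Chapter 1]{BGG}.

\begin{Lem}\label{PC}
If $\omega$ is $2$-flat and its model has no divisor, then $d(\mu\Pi)=0$ for some positive function $\mu$.
\end{Lem}

\begin{proof}
The form $\theta_0\wedge\omega_0$ is closed. By $1$-flatness, $d\Pi=\varphi\wedge\Pi$ at each point. The covector $\varphi$ is unique modulo $\theta$, so it can be chosen smoothly. In a $2$-flat chart $\Pi=\kappa(\theta_0\wedge\omega_0+O(3))$, whence $\varphi\equiv d\log|\kappa|+O(2)$ modulo $\theta$. So $d\varphi|_C$ is a multiple of $d\theta|_C$ at every point. After subtracting a multiple of $\theta$ from $\varphi$, we have $d\varphi=\theta\wedge\beta$. Differentiation gives $(d\theta\wedge\beta)|_C=0$. Thus $\beta|_C=0$ and $d\varphi=0$. Take $d\log\mu=-\varphi$.
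\end{proof}

\begin{Prop}\label{semi}
Let $\omega$ be $k$-flat for (C), with $k\geq2$ and a semistable model. Then $\omega$ is proportional to the lift of a form which is $k$-flat for (O). The construction does not depend on $k$.
\end{Prop}

\begin{proof}
Choose $\theta$, a rescaling of $\omega$, and frames $V\to C_y$ in which $(d\theta|_C,\omega)$ becomes $(\Omega_0,\omega_0)$. For $f>0$, the pair $(f\theta,f^{n/2}\omega)$ also has such frames. By lemma \ref{PC} we may therefore assume $d\Pi=0$. Let $R$ be the Reeb field of $\theta$.

Let $F$ be a $k$-flat chart at $y$. Compose it with the lift to $J^1$ of a conformally symplectic linear map preserving $\R\omega_0$, so that it induces the chosen frame at $y$. Then $F^*\theta=f\theta_0$ with $f(0)=1$. Evaluating an invariant polynomial which is nonzero at $\omega_0$, we get
$$
F^*\omega=f^{n/2}\omega_0+O(k+1).
$$
Now $d\Pi=0$ and the absence of divisors give $df|_C=O(k)$. Hence $R=f^{-1}\partial_u+O(k)$. Since $\partial_u$ is a bracket of sections of $C$, we also have $f=1+O(2)$. It follows that $\Lie_R\omega=0$ at $y$, and $y$ was arbitrary. Extend $\omega$ to $TY$ by $i_R\omega=0$. Then $d\theta$ and $\omega$ descend to $X=Y/R$.

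In the chart, identify $X$ with $\Sigma=\{u=x\cdot p/2\}$. The curves $s\mapsto(sx,sp,s^2x\cdot p/2)$ are tangent to $C$, so $f|_\Sigma=1+O(k+1)$. Moreover $\theta_0|_\Sigma$ vanishes at the origin, and the extensions of $\omega$ annihilated by $R$ and by $\partial_u$ differ by $\theta_0\wedge O(k)$. So on $\Sigma$ we have $(d\theta,\omega)=(\Omega_0,\omega_0)+O(k+1)$. Moser's argument corrects the coordinates by $O(k+2)$ to Darboux coordinates, and these form a $k$-flat chart.
\end{proof}

If the quotient is flat, then so is $\omega$: given flat coordinates $(x,p)$ on $X$, the form $\theta+\sum p_idx^i$ is closed and defines $u$.

\subsection{The leading term.}

Give $x$ and $p$ weight $1$, and $u$ weight $2$. The weight of a form means the weight of its coefficients with respect to $dx$ and $dp$. Let $X_h$ be the contact vector field with $\theta_0(X_h)=h$. If $h$ has weight $j+2$, then $X_h$ raises weights by $j$. The following lemma holds for every $n$.

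\begin{Lem}\label{lead}
Let $\omega=\omega_0+w+(\text{terms of weight}>k)$ on $J^1$, where $w$ is homogeneous of weight $k\geq1$. If $\omega$ is $k$-flat at $0$ for (C), with any model, then
$$
w=\Lie_{X_h}\omega_0+\mu\,\omega_0
$$
for some homogeneous polynomials $h$ and $\mu$ of weights $k+2$ and $k$.
\end{Lem}

\begin{proof}
Let $(F,\lambda)$ be a $k$-flat chart, and let $\delta_s$ be the weighted dilation. Since $F$ is contact and fixes $0$, the function $u\circ F$ has weight at least $2$. So $F_0=\lim_{s\to0}\delta_s^{-1}F\delta_s$ exists. It is a contact transformation which preserves weights and is linear in $(x,p)$. Replacing $F$ by $FF_0^{-1}$, we may assume that $F_0=\mathrm{id}$, that $\lambda(0)=1$, and that the model is $\omega_0$.

Suppose that $F^*-\mathrm{id}$ raises weights by at least $j\geq1$. Its part of weight $j$ is a contact vector field $X_h$. If $j<k$, comparison of the terms of weight at most $j$ shows that $\Lie_{X_h}\omega_0$ is a function times $\omega_0$. The flow of $X_h$ then preserves $\omega_0$ up to a factor. We replace $F$ by $F\circ\exp(-X_h)$ and adjust $\lambda$, which increases $j$. Once $j\geq k$, comparison of the terms of weight $k$ gives the result.
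\end{proof}

\begin{Cor}\label{pot}
Let $n=3$, and allow $\varepsilon_3=0$ in the definitions of $\alpha$ and $\Delta$. If $\alpha+(\gamma u+\text{terms of weight}\geq3)\,\vol$ is $2$-flat at $0$ for (C), where $\gamma\in\R$, then $\gamma=0$.
\end{Cor}

\begin{proof}
By the lemma, $\gamma u\,\vol=\Lie_{X_h}\alpha+\mu\alpha$. Both $\alpha$ and $u\,\vol$ are homogeneous of degree one under the scaling of $(u,p)$. So we may take $\mu=\mu(x)$ and $h=f(x)u-v(x)\cdot p$, with $f$ quadratic and $v$ cubic. Restricting the identity to the $1$-jet of an arbitrary function, we obtain
$$
[\Delta,\,f-v\cdot\partial]=\gamma+\mu'(x)\Delta
$$
for some function $\mu'$.

Consider the terms of second order. If $\varepsilon_3\neq0$, they say that $v$ is a conformal Killing field. As $v$ is cubic, it vanishes. If $\varepsilon_3=0$, they say that $(v^1,v^2)$ is conformal Killing in $(x^1,x^2)$ and that $v^3$ depends only on $x^3$. In both cases $\Delta v=0$. The terms of first order now give $\varepsilon_j\partial_jf=0$ for each $j$. Hence $\gamma=\Delta f=0$.
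\end{proof}

\subsection{The Laplace and wave equations.}

\begin{Prop}\label{lap}
A form of type 4 or 5 which is $3$-flat for (C) is flat.
\end{Prop}

\begin{proof}
\emph{The base.} The quadratic form $q=q_\omega$ on $C$ is defined up to a factor. Its kernel $L$ is legendrian, and is integrable by $1$-flatness. After rescaling, $q=\sum\varepsilon_i(\theta^i)^2|_C$ for some $1$-forms $\theta^i$ on $Y$. The extensions of $q$ to $TY$ of rank $3$ are
$$
\tilde q=\sum\varepsilon_i(\theta^i+a^i\theta)^2 .
$$
We require that $(\Lie_v\tilde q)|_C$ be a multiple of $q$ for every section $v$ of $L$. This is a system of linear algebraic equations for the $a^i$, whose coefficients depend on the $1$-jet of $\omega$. Its homogeneous part says that the symmetric product of $\sum\varepsilon_ia^i\theta^i|_C$ and $i_vd\theta|_C$ is a multiple of $q$. Such a product has rank at most $2$, so this forces $a=0$. Thus the system has at most one solution. For the model the solution is $\sum\varepsilon_i(dx^i)^2$. By $1$-flatness a solution therefore exists at each point, and it is smooth.

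In a $2$-flat chart, $\tilde q$ is proportional to $\sum\varepsilon_i(dx^i)^2+O(2)$. Hence $B=\ker\tilde q$ is integrable, and $\Lie_v\tilde q$ is a multiple of $\tilde q$ for all sections $v$ of $B$. So $\tilde q$ defines a conformal structure on the $3$-manifold $M=Y/B$.

In a $3$-flat chart, the legendrian submanifold $F(\{u=p=0\})$ is transverse to $B$. On it, $\tilde q$ coincides with $q$, so it is proportional to $\sum\varepsilon_i(dx^i)^2+O(4)$. Hence the Cotton tensor of $M$ vanishes at every point. By the Weyl-Schouten theorem, $M$ has conformally flat coordinates $x^i$.

The $x^i$ are first integrals of $L$. Let $u$ be a fourth one. Since $\theta$ annihilates $L$ but not $B$, it is proportional to $du-\sum p_idx^i$ for some functions $p_i$. The contact condition shows that $(x,p,u)$ are coordinates. By lemma \ref{alg}, we may take $\omega=\alpha+b(x,p,u)\,\vol$.

\emph{The terms of first order.} Lemma \ref{PC} gives $\mu>0$ with $(d\mu\wedge\omega+\mu\,db\wedge\vol)|_C=0$. The terms containing two factors $dp$ show that $\mu=\mu(x,u)$. The remaining terms give
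$$
\partial b/\partial p_i=\varepsilon_i(\partial_{x^i}+p_i\partial_u)\log\mu .
$$
Choose $U(x,u)$ with $U_u=\sqrt\mu$. For any function $u(x)$ we have $\Delta(U(x,u))=U_u(\Delta u+\tilde b)$, where
$$
U_u\tilde b=\sum\varepsilon_i\,(U_{uu}p_i^2+2U_{ux^i}p_i+U_{x^ix^i}).
$$
The functions $b$ and $\tilde b$ have the same $p$-derivatives. Taking $U$ as the new unknown, we reduce the equation to $\Delta u+c(x,u)=0$.

\emph{The potential.} Fix a point $(x_0,p_0,u_0)$. Solving recursively for Taylor coefficients, choose $\phi$ with this $1$-jet such that $\Delta\phi+c(x,\phi)$ vanishes to order $3$ at $x_0$. After the substitution $u\mapsto u+\phi$, corollary \ref{pot} applies with $\gamma=c_u(x_0,u_0)$. Hence $c=c(x)$. Subtracting a solution of $\Delta\phi=-c$, we reach $\Delta u=0$.
\end{proof}

\subsection{Equations with a parameter.}

The next statement is a version with a parameter of Lie's characterization of the wave equation in the plane (see \cite[Chapter 2]{BGG}).

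\begin{Prop}\label{par}
A form of type 6 or 7 which is $2$-flat for (C) is flat.
\end{Prop}

\begin{proof}
Consider the preimages of $K,K_1,K_2$ in $T^*Y$, complexified for type 7, and let $K',K_1',K_2'$ be their derived systems. For the model these are $\langle dt\rangle$ and $\langle dt,da_j,db_j\rangle$. By $1$-flatness, they project isomorphically onto $K,K_1,K_2$, and $K'=K_1'\cap K_2'$. By $2$-flatness they are integrable. Write $K'=\langle dt\rangle$. In the rest of the proof, $\equiv$ denotes congruence modulo $dt$ and any further forms indicated.

We have $d\theta\equiv\Omega_1+\Omega_2+\theta\wedge\gamma$, with $\Omega_j\in\Lambda^2K_j'$ and $\gamma$ a real $1$-form. Integrability gives $d\Omega_j\equiv\beta_j\wedge\Omega_j$, where $\beta_j$ is determined modulo $K_j'$. Differentiating this, we find $d\beta_j\equiv0\bmod K_j'$. The identity $d^2\theta=0$ reads
$$
(\beta_1+\gamma)\wedge\Omega_1+(\beta_2+\gamma)\wedge\Omega_2\equiv\theta\wedge d\gamma .
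$$
Both terms on the left must vanish modulo $\theta$. So we can choose $\beta_j$ with $\beta_j+\gamma\equiv c_j\theta$, and then
$$
d\gamma\equiv c_1\Omega_1+c_2\Omega_2\mod\theta .
$$
On the other hand, $d\gamma\equiv c_1d\theta-d\beta_1\equiv c_1\Omega_2$ modulo $\theta$ and $K_1'$. Hence $c_1=c_2$, and this function is real.

Put $\beta=c_1\theta-\gamma$, so that $\beta\equiv\beta_1\equiv\beta_2$. Then $d\beta\equiv0\bmod\theta$. Since $d\theta$ has rank $4$ modulo $\theta$ and $dt$, the argument at the end of lemma \ref{PC} gives $d\beta\equiv0$. Write $\beta\equiv d\log f$, and divide $\theta$ and the $\Omega_j$ by $f$. We obtain
$$
d\theta\equiv\Omega_1+\Omega_2,\qquad d\Omega_j\equiv0 .
$$
Lemma \ref{darboux} gives functions $a_j,b_j$, and hence real functions $x^1,x^2,p_1,p_2$ as in \eqref{split}. The form $\theta+p_1dx^1+p_2dx^2$ is closed modulo $dt$, so it can be written $du-p_3dt$. By the contact condition, these seven functions are coordinates. In them, $\omega$ is proportional to $dt\wedge(\Omega_1-\Omega_2)$.
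\end{proof}

\subsection{The classification theorem.}

\begin{Theo}\label{cont}
Consider a Monge-Amp\`ere equation in three variables, with smooth coefficients depending on $x$, $u$ and $du$. It is locally contact equivalent to a given equation of table \ref{table1} if and only if it is $k$-flat for (C) with that model, where
$$
k=2\text{ for types }1,2,3,6,7,\qquad k=3\text{ for types }4,5,\qquad k=1\text{ for type }8 .
$$
These orders cannot be lowered for any type.
\end{Theo}

\begin{proof}
For types 1 to 3, combine proposition \ref{semi} with theorem \ref{symp}. For types 4 to 7, use propositions \ref{lap} and \ref{par}. For type 8, the kernel of $\omega$ is an integrable legendrian distribution. Its first integrals give coordinates in which $\theta$ and $\omega$ are proportional to $\theta_0$ and $\vol$.

We turn to optimality. For type 8, take a non-integrable legendrian distribution. For types 1 to 3, lift the examples of theorem \ref{symp}. Their forms $\Pi$ are closed. As in proposition \ref{semi}, an equivalence with the model would preserve $\theta$ and $\omega$ up to constant factors. It would descend to the quotient, and the metric $q_\omega$ would be flat.

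For types 6 and 7, take $u_{11}\mp u_{22}+u=0$. It is not $2$-flat, by corollary \ref{pot}. To see that it is $1$-flat, move a given point to the origin by translating $x$ and subtracting a solution. The substitution $u\mapsto e^{-(x^1)^2/2}u$ then gives
$$
u_{11}\mp u_{22}-2x^1p_1+(x^1)^2u=0,
$$
which differs from the model by $O(2)$.

For types 4 and 5, take the Yamabe equation $\Delta_gu-\frac18\mathrm{Scal}_g\,u=0$ of a metric whose Cotton tensor is nonzero. The first step of proposition \ref{lap} shows that it is not $3$-flat. Given a point above $x_0$, subtract a solution modulo $O(3)$, so that $u=p=0$ at that point. The equation is conformally covariant. We choose the quadratic and cubic terms of a conformal factor so that the Ricci tensor and $d\,\mathrm{Scal}$ vanish at $x_0$. In dimension $3$ the whole curvature then vanishes at $x_0$. In normal coordinates $g$ is constant up to $O(3)$, and the coefficients of $p_i$ and $u$ in the equation are $O(2)$. The form is therefore $\alpha+O(3)$, so it is $2$-flat.
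\end{proof}

\section{Higher dimensions}

\subsection{Obstructions and syzygies.}

We treat the three problems together. The argument is Guillemin's obstruction theory \cite{Gu}, written for hamiltonians and in terms of syzygies, which are dual to Spencer cohomology.

Let $H=V$ for (O) and (E). For (C), let $H=J^1$ be the Heisenberg group, whose left translations are
$$
(x,p,u)\mapsto(x+x_0,\;p+p_0,\;u+u_0+p_0\cdot x).
$$
In all cases the left translations $\tau_y$ preserve every model. Let $\U=\bigoplus\U_d$ be the algebra of left invariant differential operators on $H$, graded by weight. It is generated by $\U_1$, which consists of vector fields $A_v$ with $v\in V$. Let $Y_v$ be the generator of left translations which equals $A_v$ at $0$. It commutes with $\U$. If $\mathcal P_d$ is the space of polynomials of weight $d$, the pairing $(a,h)\mapsto(ah)(0)$ between $\U_d$ and $\mathcal P_d$ is perfect.

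Let $\Lambda$ be the space of constant effective $n$-forms, taken modulo $\R\omega_0$ for (E) and (C). Let $X_h$ be the hamiltonian or contact field of $h$. The operator $h\mapsto\Lie_{X_h}\omega_0$, with values in $\Lambda$, is left invariant and lowers weights by $2$. Let $\Lambda'\subset\Lambda$ be the span of its values. In a basis of $\Lambda'$ the operator is $Q=(Q_1,\dots,Q_l)$, with $Q_j\in\U_2$. Its \emph{syzygies of degree $d$} form the space
$$
Z_d=\Big\{a\in(\U_{d-2})^l:\ \sum a_jQ_j=0\Big\}.
$$
We say that there is a \emph{minimal} syzygy of degree $d$ if $Z_d\neq\U_1Z_{d-1}$. By transposition, for $b\in(\mathcal P_{d-2})^l$,
\begin{equation}\label{dual}
b\in Q(\mathcal P_d)\iff b\text{ annihilates }Z_d .
\end{equation}
Moreover $\sum(a_jY_vb_j)(0)=\sum(A_va_jb_j)(0)$ for $a\in Z_{d-1}$. Therefore
\begin{equation}\label{dual2}
Y_vb\in Q(\mathcal P_{d-1})\text{ for all }v\iff b\text{ annihilates }\U_1Z_{d-1}.
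\end{equation}

\begin{Prop}\label{formal}
If $Q$ has no minimal syzygy of degree greater than $k+2$, then every $k$-flat form with model $\omega_0$ is formally flat.
\end{Prop}

\begin{proof}
Say that $\omega$ is \emph{weighted $m$-flat} if every point has a chart in which $\lambda F^*\omega-\omega_0$ has weight greater than $m$. An $m$-flat form is weighted $m$-flat, and a weighted $(2m+1)$-flat form is $m$-flat. So it suffices to show that weighted $m$-flatness implies weighted $(m+1)$-flatness when $m\geq k$.

In a suitable chart at a given point, $\omega=\omega_0+w+(\text{weight}>m+1)$, with $w$ homogeneous of weight $m+1$. The weighted $m$-jets of charts fixing $0$ form a Lie group, which acts on the weighted $m$-jets of forms at $0$. For $y$ near $0$, the jet of $\tau_y^*\omega$ lies in the orbit of $\omega_0$. Its derivative at $y=0$ in the direction $v\in V$ is $Y_vw$, which is therefore tangent to the orbit. Taking homogeneous components, we find $h_v\in\mathcal P_{m+2}$ such that $Y_vw=\Lie_{X_{h_v}}\omega_0$ in $\Lambda$.

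The image of $w$ in $\Lambda/\Lambda'$ is annihilated by all the $Y_v$. It is thus constant, and hence zero. So the class of $w$ is an element $b\in(\mathcal P_{m+1})^l$. By \eqref{dual2}, $b$ annihilates $\U_1Z_{m+2}=Z_{m+3}$. By \eqref{dual}, $b=Qh$ with $h\in\mathcal P_{m+3}$. Pulling back by $\exp(-X_h)$, and adjusting $\lambda$ for (E) and (C), removes $w$.
\end{proof}

\subsection{Every system of quadrics gives an obstruction.}

Let $P_1,\dots,P_l$ be linearly independent real quadrics in $N$ variables. We view them as operators $P_j=\sum P_j^{ab}\partial_a\partial_b$ on $\R^N$, with $P_j^{ab}$ symmetric. Their syzygies are defined as above, and \eqref{dual} and \eqref{dual2} hold for $P=(P_1,\dots,P_l)$. The next construction plays the role that retracts of tableaux play in \cite{LIL}.

\begin{Prop}\label{univ}
Suppose that $P$ has a minimal syzygy of degree $d$, and let $n=N+m$ with $2^m\geq l$. There is an effective $n$-form on $T^*\R^n$, with polynomial coefficients, which is $(d-3)$-flat for (O) but is not $(d-2)$-flat at the origin, even for (C).
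\end{Prop}

\begin{proof}
Use coordinates $(x,p)$ on $T^*\R^N$ and $(s,\sigma)$ on $T^*\R^m$. Here $\vol$ and $\vol_b$ refer to $\R^N$. The forms $\alpha_j=\sum P_j^{ab}dp_a\wedge\vol_b$ are effective on $T^*\R^N$. The $2^m$ products $\zeta_1\wedge\dots\wedge\zeta_m$, with $\zeta_i\in\{ds^i,d\sigma_i\}$, are effective on $T^*\R^m$ and linearly independent. Choose $l$ of them and call them $\eta_j$.

By \eqref{dual} and \eqref{dual2}, there is a vector $b=(b_1,\dots,b_l)$ of homogeneous polynomials in $x$, of degree $d-2$, which is not in the image of $P$ although all its first derivatives are. Put
$$
\omega_0=\sum_j\alpha_j\wedge\eta_j,\qquad
\omega=\omega_0+w,\qquad w=\sum_jb_j(x)\,\vol\wedge\eta_j .
$$
These forms are effective on the product. The shear $p\mapsto p+d\phi(x)$ preserves the shape of $\omega$ and replaces $b$ by $b+P\phi$.

Fix $x_0$. All the derivatives of $b$ of positive order lie in the image of $P$. By Taylor's formula, so does $b(x)-b(x-x_0)$. A shear therefore replaces $b(x)$ by $b(x-x_0)$, which vanishes to order $d-2$ at $x_0$. Hence $\omega$ is $(d-3)$-flat for (O) at every point.

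Suppose that $\omega$ is $(d-2)$-flat at $0$ for (C). Lemma \ref{lead} gives polynomials $h$ and $\mu$ with $w=\Lie_{X_h}\omega_0+\mu\omega_0$. We now use a second grading:
$$
\deg x=0,\qquad\deg s=\deg\sigma=1,\qquad\deg p=\deg u=2,
$$
where a differential has the same degree as its variable. The contact form has degree $2$, the form $\omega_0$ has degree $m+2$, and $w$ has degree $m$. The field $X_h$ shifts degrees by $\deg h-2$. In the component of degree $m$ of our identity, $\mu$ contributes nothing, and $h$ contributes only its part of degree $0$. This part is a polynomial $\phi(x)$. Thus $w=\sum(P_j\phi)\,\vol\wedge\eta_j$, that is, $b=P\phi$. This is a contradiction.
\end{proof}

\begin{Lem}\label{four}
The quadrics
$$
P_i=\xi_i(\xi_i-\xi_0)\quad(i=1,2,3),\qquad P_4=\xi_0(\xi_1+\xi_2+\xi_3)
$$
have a minimal syzygy of degree $5$.
\end{Lem}

\begin{proof}
Let $I=(P_1,P_2,P_3)$. Evaluate at the points $(1,e)$ with $e\in\{0,1\}^3$. This identifies the part of degree $j$ of $\R[\xi]/I$ with the multilinear polynomials in $e$ of degree at most $j$. The quadric $P_4$ vanishes only at $e=0$. So, for homogeneous $a_4$, we have $a_4P_4\in I$ exactly when $a_4$ evaluates to a multiple of $\prod(1-e_i)$.

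Consequently every syzygy of degree $4$ has $a_4\in I$, and so does every element of $\U_1Z_4$. But there is a syzygy of degree $5$ with $a_4=\prod(\xi_0-\xi_i)\notin I$.
\end{proof}

In this example one can take $b=(0,0,0,x^1x^2x^3)$.

\subsection{The optimal order.}

We need two results from algebra.
\begin{enumerate}
\item (Aschenbrenner and Leykin \cite[Corollary 0.3]{AL}.) Let $Q_1,\dots,Q_l$ be elements of degree at most $2$ in the enveloping algebra of a Lie algebra of dimension $N$. The left module of solutions of $\sum a_jQ_j=0$ is generated by solutions whose components have degree at most $6\cdot4^{2^{N-1}}$. Degrees here refer to the usual filtration.
\item (Koh \cite{K}, following Mayr and Meyer \cite{MM}.) There is $c_0>0$ such that, for all large $N$, some system of real quadrics in $N$ variables has a minimal syzygy of degree at least $2^{2^{c_0N}}$.
\end{enumerate}

\begin{Theo}\label{high}
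For any one of the problems (O), (E), (C), let $r(n)$ be the least $k$ such that every $k$-flat effective $n$-form is formally flat. Then:
\begin{enumerate}
\item $r(n)\leq2^{2^{2n+2}}$ for all $n$;
\item $r(n)\geq3$ for all $n\geq6$;
\item $r(n)\geq2^{2^{cn}}$ for all large $n$, with an absolute constant $c>0$.
\end{enumerate}
The lower bounds are realized by symplectic operators with polynomial coefficients which are not even contact equivalent to an equation with constant coefficients.
\end{Theo}

\begin{proof}
The algebra $\U$ is the enveloping algebra of a Lie algebra of dimension at most $2n+1$, and each $Q_j$ has degree at most $2$. The weight of an element is at most twice its degree, and the homogeneous components of a syzygy are syzygies. By the first result above, every minimal syzygy has degree $d$ with
$$
d-2\leq12\cdot4^{2^{2n}}\leq2^{2^{2n+2}}.
$$
Proposition \ref{formal} now gives (1).

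For (2), apply proposition \ref{univ} to lemma \ref{four}, with $N=l=4$ and $m=n-4$. For (3), apply it to Koh's quadrics with $N=\lfloor n/2\rfloor$ and $m=n-N$. This is allowed because $l\leq N(N+1)/2\leq2^m$.
\end{proof}

To pass from formal to smooth equivalence we use the general equivalence theorem: \emph{for any Lie subgroup $G\subset GL(N,\R)$, a smooth $G$-structure which is flat to every order at every point is locally flat} (Molino \cite{Mo}, Goldschmidt and Spencer \cite{GS}; see the survey \cite{Go}). The authors of \cite{LIL} treat this statement as open for general $G$. We use it only in the following corollary, and nothing above depends on it.

\begin{Cor}
In problems (O) and (E), and in problem (C) with a semistable model, an effective $n$-form is flat if and only if it is $r(n)$-flat.
\end{Cor}

\begin{proof}
By the definition of $r(n)$, an $r(n)$-flat form is formally flat. For (O) and (E), the symplectic frames in which $\omega$ is equal, respectively proportional, to $\omega_0$ then form a $G$-structure which is flat to every order. Flat coordinates for this structure give the required chart. For (C), proposition \ref{semi} reduces the question to (O).
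\end{proof}

\end{document}
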